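\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}{\rangle}
\newcommand{\bra}{\langle}
\begin{document}

\begin{center}
{\Large\bf How Much Field History Fixes the Wave Function\\ in a Lattice Collapse Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

We prove the conjecture of Dowker and Herbauts that, in a collapse model on a 1+1 lightcone lattice, the past of the field determines the present quantum state. Two states in the same superselection sector agree to accuracy $\delta$ after a time whose exact order is $\epsilon^{-2}\log(1/\delta)$, where $\epsilon$ is the strength of the hits. Behind this lies a general bound. If $n$ qubits are weakly measured at every step, no unitary dynamics fixed in advance can make the purification rate smaller than $2^{-O(n^2)}\epsilon^2$, whereas feedback can reduce it to order $\epsilon^{2n}$.

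\section{INTRODUCTION}

Does a collapse model need its wave function? Such a model \cite{GRW} carries two things forward in time, a state vector and a classical record of the collapses on spacetime. Bell proposed that the record is what is real \cite{Bell}, and Kent asked whether the state could then be dispensed with \cite{Kent}. Dowker and Herbauts \cite{DH} made the question precise for the lattice field theory of \cite{DHe}. They conjectured that two states driven by the same field history approach each other. Their evidence came from simulations on lattices 8 to 10 vertices wide, which also suggested a convergence time proportional to $\epsilon^{-2}$. This exponent matters, because the models are of physical interest only for gentle hits.

Much has since been learnt about the related problem of purification of quantum trajectories. Maassen and K\"ummerer showed that mixed states purify unless there is a ``dark subspace'' \cite{MK}, and this has been extended to stationary random dynamics \cite{EMPS}. Benoist, Fraas, Pautrat and Pellegrini proved exponential contraction of areas \cite{BFPP}, and we shall use the same measure of contraction. A wrong initial guess is forgotten if the trajectory purifies and the support of the guess contains the true state \cite{ABP}. The strongest quantitative result of this kind that we know is due to Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite{BAGG}. They obtain exponential purification and stability for a fixed set of Kraus operators, with a rate given by a variational formula whose positivity follows from compactness.

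Two things are missing. The support condition excludes any two distinct pure states, which are the subject of the conjecture. For fixed $\epsilon$ and uniform dynamics one might try to remove it with the theory of strongly irreducible matrix products \cite{GLP}. The more serious gap is that none of these results says how the rate behaves as $\epsilon\to0$, or whether some choice of dynamics can make it arbitrarily small.

There is good reason to fear that it could. The hits are single-qubit errors, and a quantum code can hide a qubit from them up to order $\epsilon^{2n}$. Lyapunov gaps of order $\epsilon^2$, uniform over a sequence of matrices, are known when independent, absolutely continuous noise is added to all the entries \cite{BDQ}; see also \cite{AFGQ,Drogin}. In the collapse model the noise is discrete, it is distributed by the Born rule, and it enters at first order in only $n$ of the $4^n$ directions.

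We show that the rate is nevertheless bounded below by an explicit multiple of $\epsilon^2$, for every sequence of unitaries. The method is to prove that a long run of gentle hits reveals, up to a factor independent of $\epsilon$, whatever a short run of hard hits would reveal. The same method proves the conjecture for all time-periodic dynamics, with no support condition. One ingredient, a telescoping sum of log-determinants, is borrowed from least-squares estimation and online learning, where it is called the elliptical potential lemma \cite{LW,APS}.

Section 2 recalls the model and section 3 states the theorems. Section 4 develops the method, section 5 completes the proofs, and section 6 discusses what remains open.

\section{THE COLLAPSE MODEL ON THE LATTICE}

The lattice of \cite{DHe,DH} is a cylinder $N$ vertices round, with null links. A constant time surface cuts $n=2N$ links. Each carries a qubit whose basis states $|0\ket,|1\ket$ are the values of the field. We call a string of $n$ field values a \emph{configuration}, and its 1's particles.

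Number the links by their position round the cylinder. Row $t$ of vertices applies a unitary $U_t$. This is a tensor product of $4\times4$ R-matrices, acting on the pairs $(1,2),(3,4),\dots$ for odd $t$ and on $(2,3),\dots,(n,1)$ for even $t$. The simulations of \cite{DH} used the matrix $R(\theta)$ which fixes $|00\ket$ and $|11\ket$ and acts on $|01\ket,|10\ket$ as
\[
\begin{pmatrix} i\sin\theta&\cos\theta\\ \cos\theta& i\sin\theta\end{pmatrix}.
\]

After the unitary, each link receives a hit, $J_0$ or $J_1$ according to the field value realised there:
\[
J_0=\frac{\mathrm{diag}(1,X)}{\sqrt{1+X^2}},\qquad
J_1=\frac{\mathrm{diag}(X,1)}{\sqrt{1+X^2}},\qquad 0<X<1 .
\]
Put
\[
\epsilon=1-X,\qquad \mu=\frac{1-X^2}{1+X^2},\qquad \eta=\sqrt{1-\mu^2}=\frac{2X}{1+X^2},
\]
so that $\epsilon\le\mu\le2\epsilon$. With $Z=\mathrm{diag}(1,-1)$ and $s=\pm1$ for the field values $0,1$, a hit is $\sqrt{(1+s\mu Z)/2}$. For a set $S$ of links we write $Z_S=\prod_{l\in S}Z_l$.

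For a stretch of evolution with field values $\alpha$, let $W=W_\alpha$ be the time-ordered product of its unitaries and hits. It is invertible, and $\sum_\alpha W^\dagger W=1$. Given a unit vector $\psi$, the history $\alpha$ has probability $\Vert W\psi\Vert^2$ and leaves the state $W\psi/\Vert W\psi\Vert$. We write $W_t$ for the product over the first $t$ rows and $\psi_t$ for the resulting state. If a stretch contains $\nu$ hits, we call
\[
G=2^\nu W^\dagger W
\]
its \emph{effect}. We write $\E_0$ for the average over independent uniform signs $s$, so that $\E_0G=1$.

The Hilbert space $H$, of dimension $d\ge2$, may be chosen in either of two ways.
\begin{itemize}
\item It is the whole space. Then $d=2^n$ and we put $k=n$.
\item The $U_t$ conserve particle number and $H$ has a fixed number of particles. Then $k$ is the smaller of the numbers of occupied and empty links, and $d=\binom nk$.
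\end{itemize}

Finally, $\Vert\psi\wedge\phi\Vert^2=\Vert\psi\Vert^2\Vert\phi\Vert^2-|\bra\psi|\phi\ket|^2$ is the squared area spanned by two vectors. Two initial states $\psi^1,\psi^2$ give two laws $\Prob_1,\Prob_2$ for the field. As in \cite{DH}, we drive both with the same history and compare them by
\[
C_t=1-|\bra\psi^1_t|\psi^2_t\ket|^2 .
\]
The convergence time $T_c(\delta)$ is the least $t$ such that $C_{t'}\le\delta$ for all $t'\ge t$.

\section{THE STATUS OF THE WAVE FUNCTION: HOW LONG A PAST IS ENOUGH?}

The first result assumes nothing about the dynamics, not even locality.

\begin{theorem}\label{th1}
Let $U_1,U_2,\dots$ be any unitaries on $H$, fixed in advance, and put
\[
\gamma=\mu^2\,(10nd^2)^{-(5k+8)} .
\]
For all $0<X<1$, all $t$ and all $\psi,\phi\in H$,
\begin{equation}\label{area}
\sum_\alpha\Vert W_t\psi\wedge W_t\phi\Vert\le 2e^{-\gamma t}\,\Vert\psi\wedge\phi\Vert .
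\end{equation}
\end{theorem}

On the whole space $\gamma=2^{-O(n^2)}\epsilon^2$. At fixed particle number $\gamma/\epsilon^2$ is an inverse polynomial in the width of the lattice.

The theorem supplies an algorithm, asked for in \cite{DH}, that turns field data directly into predictions. The matrix $\hat\rho_t=W_tW_t^\dagger/\tr(W_tW_t^\dagger)$ is built from the dynamical law and $t$ rows of field values alone.

\begin{corollary}
For every initial state $\psi\in H$, with the field distributed according to $\psi$,
\[
\E\big[1-\bra\psi_t|\hat\rho_t|\psi_t\ket\big]\le d\,e^{-\gamma t}.
\]
The law of the entire future field computed from $\hat\rho_t$ differs from the true conditional law by at most $\sqrt d\,e^{-\gamma t/2}$ in mean total variation.
\end{corollary}

The bound is uniform in $\psi$ and requires no knowledge of its superselection sector. If the model has been running for ever, it follows by the Borel--Cantelli lemma that the past field almost surely determines the present state, up to a phase.

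To state the conjecture we must identify the sectors. Suppose that $U_t$ is periodic in $t$, as it is for any uniform R-matrix. A \emph{path} is a sequence of configurations $a_t$ with $\bra a_t|U_t|a_{t-1}\ket\ne0$. The product over one period of the matrices $|\bra b|U_t|a\ket|^2$ is doubly stochastic. It therefore has no transient states, and some power of it is a direct sum of strictly positive blocks. So there are a multiple $r$ of the period and a partition of the configurations into classes, such that a path leads from $a$ at time $0$ to $b$ at time $r$ exactly when $a$ and $b$ are in the same class. We call the span of a class a \emph{sector}.

\begin{theorem}\label{th2}
Let $U_t$ be periodic in $t$ and let $0<X_0<1$.
\begin{enumerate}
\item[(i)] States in different sectors remain orthogonal for every history.
\item[(ii)] There is $c>0$, depending only on $n$, the unitaries and $X_0$, such that for all $X\in[X_0,1)$ and any two states in the same sector
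\[
\E_1C_t\le2e^{-c\epsilon^2t},\qquad \Prob_1\big(T_c(\delta)>t\big)\le 2\delta^{-1}e^{-c\epsilon^2t}.
\]
\item[(iii)] For such states $\Prob_1$ and $\Prob_2$ have the same null sets. Almost surely $\limsup t^{-1}\log C_t\le-2\gamma$, and there is a phase $\lambda$, depending on the history, such that $\Vert\psi^2_\sigma-\lambda\psi^1_\sigma\Vert\to0$ along every sequence of spacelike surfaces $\sigma$ advancing to the infinite future.
\item[(iv)] For $R(\theta)$ with $\sin\theta\cos\theta\ne0$, the sectors are those of fixed particle number.
\end{enumerate}
\end{theorem}

Part (iii) is the conjecture of \cite{DH}. Its density matrix form follows by dominated convergence. The theorem also covers the pair-creating and the general R-matrices which that paper left for future study.

The following statements show what cannot be improved.

\begin{proposition}
\begin{enumerate}
\item[(a)] For any unitaries, the left side of \eqref{area} is at least $\eta^{nt}\Vert\psi\wedge\phi\Vert$. For orthogonal initial states and $0<\delta<1$,
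\[
\Prob_1\big(T_c(\delta)\le t\big)\le\frac{8n\mu^2t}{\eta^2\log(1/\delta)} .
\]
\item[(b)] Use $R(\theta)$ with $\theta$ within $\vartheta$ of $0$ or $\pi/2$, and start from two distinct configurations. Then
\[
\Prob_1\big(T_c(3/4)\le t\big)^2\le 2nt\vartheta\, e^{2n\mu^2t/\eta^2}.
\]
\item[(c)] If $U_t$ may depend on earlier field values, there is a choice of unitaries on the whole space and of an orthonormal pair for which the left side of \eqref{area} equals $(1-\mu^{2n})^{t/2}$.
\item[(d)] For independent Haar random $U_t$ on the whole space and $n\mu\le1/2$, the mean of the left side of \eqref{area} is at least $(1-8n\mu^22^{-n})^t\Vert\psi\wedge\phi\Vert$.
\end{enumerate}
\end{proposition}

By (a) and Theorem \ref{th2}, the median of $T_c(\delta)$ for orthogonal states in one sector lies between two constant multiples of $\epsilon^{-2}\log(1/\delta)$, for all $X\ge X_0$ and $\delta\le1/2$.

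The data in \cite{DH} hinted that the convergence time tends to zero as $\theta$ approaches $0$ or $\pi/2$. By (b), when distance is measured by $C_t$, it instead diverges at least as fast as $\log(1/\vartheta)$.

Part (c) shows that no argument which treats each row separately, for the worst pair of states, can prove Theorem \ref{th1}. Part (d) shows that its constant must be exponentially small in $n$. This is a version of the slow purification studied in \cite{GH,FHH}.

\section{THE METHOD: GENTLE HITS IN PLACE OF HARD ONES}

We begin with three standard facts. For any stretch of evolution,
\begin{equation}\label{mono}
\sum_\alpha\Vert W\psi\wedge W\phi\Vert\le\Vert\psi\wedge\phi\Vert,\qquad
\sum_\alpha|\bra W\psi|W\phi\ket|\ge|\bra\psi|\phi\ket| .
\end{equation}
For the first inequality, note that the ratio of areas depends only on the plane. Take $\psi,\phi$ orthonormal, bound the area by $\Vert W\psi\Vert\Vert W\phi\Vert$, and use Cauchy--Schwarz. The second is the triangle inequality. Thirdly, for unit vectors, Cauchy--Schwarz gives
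\[
\sum_\alpha\frac{|\bra W\psi|W\phi\ket|^2}{\Vert W\phi\Vert^2}\ge|\bra\psi|\phi\ket|^2 .
\]
This says that $C_t$ is a supermartingale under $\Prob_1$, as observed by Rouchon \cite{Rouchon}.

The next lemma makes \eqref{mono} strict whenever the effect fluctuates.

\begin{lemma}\label{moment}
Let $G$ be the effect of $\nu$ hits.
\begin{enumerate}
\item[(a)] Let $\tau$ be Hermitian and supported on the plane of $\psi,\phi$, with eigenvalues $\pm1$ there. Then
\[
\sum_\alpha\Vert W\psi\wedge W\phi\Vert\le\Big(1-\frac{[\E_0(\tr\tau G)^2]^2}{32(1+3\mu^2)^\nu}\Big)\Vert\psi\wedge\phi\Vert .
\]
\item[(b)] For unit vectors,
\[
\sum_\alpha|\bra W\psi|W\phi\ket|\ge\frac{[\E_0|\bra\psi|G|\phi\ket|^2]^2}{(1+3\mu^2)^{\nu}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $\chi$ we have $\bra\chi|G|\chi\ket=\prod_j(1+s_j\mu z_j)$, where $z_j\in[-1,1]$ depends only on the earlier signs. Hence $\E_0\bra\chi|G|\chi\ket^3\le(1+3\mu^2)^\nu$.

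(a) Let $g\pm h$, with $0\le h\le g$, be the eigenvalues of $G$ compressed to the plane. Then $\E_0g=1$, $\E_0g^3\le(1+3\mu^2)^\nu$ by convexity, and $h\ge|\tr\tau G|/2$. The ratio of areas, summed over $\alpha$, is
\[
\E_0\sqrt{g^2-h^2}\le1-\tfrac12\E_0(h^2/g).
\]
Now use $(\E_0h^2)^2\le\E_0(h^2/g)\,\E_0(h^2g)\le\E_0(h^2/g)\,\E_0g^3$.

(b) The left side is $\E_0x$, where $x=|\bra\psi|G|\phi\ket|\le\frac12(\bra\psi|G|\psi\ket+\bra\phi|G|\phi\ket)$. Use $(\E_0x^2)^2\le\E_0x\,\E_0x^3$.
\end{proof}

We therefore need lower bounds on second moments of $G$ that do not deteriorate as $\mu\to0$. Divide the rows into blocks of equal length, with $m$ hits in each. A \emph{trial operator} for a block is the product $W'$ of its unitaries and hits, with each hit replaced by $\mathrm{diag}(y,1-y)$. The number $y\in[0,1]$ may be chosen separately for each hit, and $y=0,1$ give projectors. We write $\Vert\cdot\Vert_2$ for the Hilbert--Schmidt norm.

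\begin{lemma}\label{amp}
Let $A\ge1$ and put
\[
B=\Big\lceil\frac{A}{m\mu^2}\Big\rceil,\qquad
\Lambda=\frac{\exp(5d^2m\mu^2/\eta^2)-1}{\mu^2}.
\]
Any $B$ consecutive blocks include one, called good, with the following property. Let $G$ be the effect of all the rows from the start of the good block to the end of the last block. Then for every operator $\tau$ on $H$,
\begin{equation}\label{dom}
|\tr\tau O|^2\le\kappa\,\Big(\E_0|\tr\tau G|^2+d\,e^{m\mu^2-A}\Vert\tau\Vert_2^2\Big)
\end{equation}
in each of these cases:
\begin{enumerate}
\item[(a)] $O=U^\dagger Z_SU$, where $U$ is the first unitary of the good block and $S$ is any set of links, with $\kappa=\Lambda^{|S|}$;
\item[(b)] $O=W'^\dagger W'$, where $W'$ is any trial operator for the good block, with $\kappa=(3\Lambda/\eta)^{2m}$.
\end{enumerate}
The choice of good block does not depend on $\tau$, on $O$ or on the field.
\end{lemma}

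Two features will be essential. The number $\Lambda$ stays bounded as $\mu\to0$, and it does not depend on $A$. So the last term of \eqref{dom} can be made as small as we please.

\begin{proof}
\emph{The covariance of the effect.} Number the hits in order as $j=1,\dots,\nu$, where $\nu=mB$. Then $A\le\nu\mu^2\le A+m\mu^2$. Pass to the interaction picture. Hit $j$ then involves a Hermitian involution $Z_j$, namely $Z$ on its link conjugated by the preceding unitaries. This conjugates $G$ and $O$ by the same unitary, which we absorb into $\tau$.

The operators on $H$ form a Hilbert space of dimension $d^2$ under the Hilbert--Schmidt product. We write its vectors as $|O)$ and its identity map as $\id$. On this space define
\[
M_jO=\tfrac12(Z_jO+OZ_j),\qquad \Phi_j=M_j^2+\eta(\id-M_j^2).
\]
Both maps are self-adjoint. The eigenvalues of $M_j$ are $\pm1$ on the two diagonal blocks of $O$ relative to $Z_j$, and $0$ on the off-diagonal blocks. In particular $M_j\Phi_j=\Phi_jM_j=M_j$. Checking block by block, we find
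\[
\sqrt{1+s\mu Z_j}\;O\,\sqrt{1+s\mu Z_j}=(\Phi_j+s\mu M_j)O .
\]
The effect $G_j$ of the hits after $j$ therefore satisfies $G_\nu=1$ and $G_{j-1}=(\Phi_j+s_j\mu M_j)G_j$. Since $s_j$ has mean zero and is independent of $G_j$,
\[
\E_0|G_j)(G_j|=\Gamma_{j+1}\cdots\Gamma_\nu\big(|1)(1|\big),\qquad
\Gamma_j(K)=\Phi_j\big(K+\mu^2M_jKM_j\big)\Phi_j .
\]

To make this covariance invertible, define
\[
K_\nu=|1)(1|+d\,e^{-2A}\id,\qquad K_{j-1}=\Gamma_j(K_j).
\]
Each $\Gamma_j$ is linear and order preserving, and $\Gamma_j(\id)\le(1+\mu^2)\id$. Also $\Phi_j$ fixes $1$. Consequently
\begin{equation}\label{sandwich}
|1)(1|\le K_j\le\E_0|G_j)(G_j|+d\,e^{m\mu^2-A}\id .
\end{equation}
Since $(1|1)=d$, we also have
\begin{equation}\label{ends}
K_\nu\ge d\,e^{-2A}\id,\qquad K_0\le d(1+e^{-2A})e^{\nu\mu^2}\id .
\end{equation}

\emph{Finding the good block.} Put $Y_j=K_j^{-1/2}M_jK_jM_jK_j^{-1/2}\ge0$. Then
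\[
\log\det K_{j-1}-\log\det K_j=2\log\det\Phi_j+\log\det(\id+\mu^2Y_j).
\]
The first term on the right is at least $d^2\log\eta^2\ge-d^2\mu^2/\eta^2$. The second is at least $\log(1+\mu^2\Vert Y_j\Vert)$. Sum over $j$, and use \eqref{ends} and $\log(1+e^{2A})\le3A\le3\nu\mu^2$. This gives
\[
\sum_{j=1}^\nu\log\big(1+\mu^2\Vert Y_j\Vert\big)
\le d^2\Big(3\nu\mu^2+\nu\mu^2+\frac{\nu\mu^2}{\eta^2}\Big)\le B\,\frac{5d^2m\mu^2}{\eta^2}.
\]
Some block contributes at most $5d^2m\mu^2/\eta^2$ to the sum, and we call it good.

The terms are nonnegative, so every hit in the good block has $\Vert Y_j\Vert\le\Lambda$. This means $M_jK_jM_j\le\Lambda K_j$. Conjugate this inequality by $\Phi_j$ and by $M_j$, and use $\Phi_jK_j\Phi_j\le K_{j-1}$. We obtain
\begin{equation}\label{three}
\Phi_jK_j\Phi_j\le K_{j-1},\qquad M_jK_jM_j\le\Lambda K_{j-1},\qquad M_j^2K_jM_j^2\le\Lambda^2K_{j-1}.
\end{equation}

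\emph{Replacing the hits.} Let the good block consist of the hits $i+1,\dots,i+m$. Suppose that self-adjoint maps $L_j$ satisfy $L_jK_jL_j\le\kappa_jK_{j-1}$, and let $O=L_{i+1}\cdots L_{i+m}1$. Starting from $|1)(1|\le K_{i+m}$ and working backwards, we get $|O)(O|\le(\prod_j\kappa_j)K_i$. With \eqref{sandwich}, this is \eqref{dom} for $\kappa=\prod_j\kappa_j$.

For (a), take $L_j=M_j$ at the hits of the first row which lie in $S$, and $L_j=\Phi_j$ at all the others. The $Z_j$ of one row commute. So each $\Phi_j$ acts trivially here and each $M_j$ multiplies by $Z_j$, which produces the required $O$.

For (b), let $L_j$ multiply on both sides by the operator that replaces hit $j$. It scales the two diagonal blocks by $y^2$ and $(1-y)^2$, and the off-diagonal blocks by $y(1-y)$. Thus
\[
L_j=\frac{y(1-y)}{\eta}\Phi_j+\frac{y^2-(1-y)^2}{2}M_j+\Big(\frac{y^2+(1-y)^2}{2}-\frac{y(1-y)}{\eta}\Big)M_j^2 .
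\]
Each coefficient is at most $1/\eta$ in modulus, and $\Lambda\ge1$. By Cauchy--Schwarz and \eqref{three}, we may take $\kappa_j=9\Lambda^2/\eta^2$.
\end{proof}

\section{PROOFS OF THE RESULTS}

\subsection*{Proof of Theorem \ref{th1}}

Put $\Lambda_0=10nd^2\ge40$ and $\Theta=d^2\Lambda_0^k$.

We first show that for any plane in $H$ and any unitary $U$ there are $\tau$ as in Lemma \ref{moment}(a) and a set $S$ with
\begin{equation}\label{witness}
|S|\le k,\qquad |\tr\tau\,U^\dagger Z_SU|\ge2/d .
\end{equation}
Let $Q$ project onto the plane. Since $\tr Q=2$, some configuration $b$ has $\Vert QU^\dagger|b\ket\Vert^2\ge2/d$. Let $v$ be the unit vector along $QU^\dagger|b\ket$ and put $\tau=2|v\ket\bra v|-Q$. Then $\bra b|U\tau U^\dagger|b\ket\ge2/d$. On $H$, the projector $|b\ket\bra b|$ is a product of $k$ factors $(1\pm Z_l)/2$, since $b$ is determined by its values on $k$ suitable links. It is therefore an average of operators $\pm Z_S$ with $|S|\le k$, and one of these satisfies \eqref{witness}.

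\emph{The case $\mu^2\le1/\Lambda_0$.} Apply Lemma \ref{amp} with blocks of one row, so that $m=n$, and with $e^A=2d\Theta$. Here $\eta^2\ge39/40$, and $e^x-1\le xe^x$ gives $\Lambda\le\Lambda_0$. Also $n\mu^2\le1/40$, so $e^{3n\mu^2}\le2$.

Whatever plane has been reached at the start of the good block, choose $\tau$ and $S$ for it as in \eqref{witness}. As $\Vert\tau\Vert_2^2=2$, inequality \eqref{dom} gives
\[
\frac4{d^2}\le\Lambda_0^k\Big(\E_0(\tr\tau G)^2+\frac2\Theta\Big),
\qquad\text{so}\qquad \E_0(\tr\tau G)^2\ge\frac2\Theta .
\]
The number $\nu$ of hits in $G$ satisfies $(1+3\mu^2)^\nu\le e^{3A+3n\mu^2}\le16d^3\Theta^3$. By Lemma \ref{moment}(a), these hits multiply the summed area by at most $1-q$, where $q=1/(128d^3\Theta^5)$. By \eqref{mono}, the rows before the good block do not increase it. So every $B$ consecutive rows multiply it by at most $1-q$.

Now $B\le2A/(n\mu^2)$ and $A\le(k+2)\log\Lambda_0\le n\Lambda_0$. Hence
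\[
\frac qB\ge\frac{\mu^2}{256\,d^{13}\Lambda_0^{5k+1}}\ge\mu^2\Lambda_0^{-(5k+8)}=\gamma .
\]

\emph{The case $\mu^2>1/\Lambda_0$.} Take $B=1$. Choose $\tau$ and $S$ for the current plane and the next unitary. The hits of a row commute, so we may perform those in $S$ first. Their effect is $G=U^\dagger\prod_{l\in S}(1+s_l\mu Z_l)\,U$. Distinct products of signs are orthogonal under $\E_0$, so
\[
\E_0(\tr\tau G)^2\ge\mu^{2|S|}(\tr\tau\,U^\dagger Z_SU)^2\ge4/\Theta .
\]
Lemma \ref{moment}(a) and \eqref{mono} give a factor $1-q$ for the row, with $q=1/(2\cdot4^k\Theta^2)\ge\Lambda_0^{-(3k+2)}\ge\gamma$.

In both cases $q\le1/2$, and so $(1-q)^{\lfloor t/B\rfloor}\le2e^{-qt/B}\le2e^{-\gamma t}$. \qed

\subsection*{Proof of the Corollary}

Complete $e_1=\psi$ to an orthonormal basis and write $W=W_t$. Then
\[
\E\big[1-\bra\psi_t|\hat\rho_t|\psi_t\ket\big]=\sum_\alpha\sum_{i\ge2}\frac{\Vert W\psi\wedge We_i\Vert^2}{\tr W^\dagger W}.
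\]
For $i\ge2$ we have $\Vert W\psi\wedge We_i\Vert\le\Vert W\psi\Vert\Vert We_i\Vert\le\frac12\tr W^\dagger W$. Use this for one factor of the square, and \eqref{area} for the other.

The total variation distance between the two laws is at most the trace distance between the states, which is at most $(1-\bra\psi_t|\hat\rho_t|\psi_t\ket)^{1/2}$. Jensen's inequality completes the proof. \qed

\subsection*{Proof of Theorem \ref{th2}}

\emph{Parts (i) and (iv).} The hits are diagonal, so $W_t$ preserves each sector whenever $r$ divides $t$. The inner product of the unnormalised states on any earlier surface is the sum of their inner products over all continuations to such a time. This proves (i).

For $R(\theta)$, each row can leave a configuration unchanged, or exchange the two links of any one of its pairs, with nonzero amplitude. The chain is thus aperiodic and connects all configurations with a given particle number. It also conserves that number. This proves (iv).

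\emph{Part (ii).} We work in the whole space, with blocks of $2r$ rows starting at multiples of $2r$, so that $m=2rn$. Constants may depend on $n$, the unitaries and $X_0$, but not on $X$ or the states. Let $u$ be the least modulus of a nonzero matrix element of any $U_t$.

\emph{Step 1: hard hits produce an overlap.} We claim that for unit vectors $\psi,\phi$ in one sector, some trial operator satisfies
\begin{equation}\label{trial}
|\bra W'\psi|W'\phi\ket|\ge\beta:=9^{-m}u^{4r}/d .
\end{equation}
Fix a configuration $b$ in the class, and let the hits of the last row project onto it. The amplitude $p_\psi(y)=\bra b|W'|\psi\ket$ is affine in each of the remaining parameters $y$.

Choose $a_1$ with $|\bra a_1|U_1|\psi\ket|\ge d^{-1/2}$. It is the first step of a path starting in the class. Continue this path in any way to row $r$, where it is again in the class, and from there to $b$ at row $2r$. Projecting onto the path gives a point $y$ with $|p_\psi(y)|\ge d^{-1/2}u^{2r}$. There is likewise a point $y'$ for $\phi$.

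We now merge $y$ and $y'$. Among the points $0,\frac12,1$, there is at most one where an affine function has modulus less than a third of its maximum over the three. So we can give the first coordinates of $y$ and $y'$ a common value in $\{0,\frac12,1\}$, while reducing each of $|p_\psi|$ and $|p_\phi|$ by a factor of at most 3. Repeat this for each coordinate. At the resulting common point $|p_\psi p_\phi|\ge\beta$, which is \eqref{trial}.

\emph{Step 2: gentle hits produce an overlap.} The number $\kappa=(3\Lambda/\eta)^{2m}$ is at most a constant $\kappa_0$ for $X\in[X_0,1)$. Fix a constant $A\ge1$ with $d\,e^{m-A}\le\beta^2/(2\kappa_0)$. Apply Lemma \ref{amp}(b) with $\tau=|\phi\ket\bra\psi|$ and the trial operator of Step 1. This gives $\E_0|\bra\psi|G|\phi\ket|^2\ge\beta^2/(2\kappa_0)$. By Lemma \ref{moment}(b), the evolution from the start of the good block satisfies
\begin{equation}\label{overlap}
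\sum_\alpha|\bra W\psi|W\phi\ket|\ge f:=\frac{\beta^4}{4\kappa_0^2}\,e^{-3(A+m)}
\end{equation}
for all unit $\psi,\phi$ in one sector. By \eqref{mono}, this remains true if further rows are added.

Let an \emph{epoch} consist of $B$ blocks, followed by enough further blocks for Theorem \ref{th1} to contract the summed area by the factor $\rho=f/256$. Its length $\ell$ can be taken to be at most a constant times $\mu^{-2}$.

\emph{Step 3: progress in each epoch.} Let $\Delta$ and $\Delta'$ be the values of $\sqrt{C_t}$ at the start and end of an epoch, and put $V(\Delta)=\min(1,64\Delta)$. We show that, conditionally on the past,
\begin{equation}\label{drift}
\E_1V(\Delta')\le(1-f^2/8)\,V(\Delta).
\end{equation}

Suppose first that $\Delta\ge1/64$, so that $V(\Delta)=1$. Condition further on the field up to the start of the good block. Let $\psi,\phi$ be the two states there, and let $W$ describe the rest of the epoch. By \eqref{overlap} and the choice of $\rho$,
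\[
\sum_\alpha\Vert W\psi\Vert\Vert W\phi\Vert\ge f,\qquad
\sum_\alpha\Vert W\psi\Vert\Vert W\phi\Vert\,\Delta'\le f/256 .
\]
The histories with $\Delta'\le1/128$ therefore contribute at least $f/2$ to the first sum. By Cauchy--Schwarz, their probability under $\psi$ is at least $f^2/4$. On them $V(\Delta')\le1/2$, and \eqref{drift} follows.

Suppose next that $0<\Delta<1/64$. Let $\psi,\phi$ be the states at the start of the epoch, and let $W$ describe the whole epoch. Write $\phi=z\psi+\Delta\chi$, where $\chi$ is a unit vector orthogonal to $\psi$ and $|z|\ge3/4$. The ratio $\Vert W\chi\Vert^2/\Vert W\psi\Vert^2$ has mean 1 under $\psi$. So, outside an event of probability at most $16\Delta^2$, we have $\Delta\Vert W\chi\Vert\le\Vert W\psi\Vert/4$, and hence $\Vert W\phi\Vert\ge\Vert W\psi\Vert/2$. It follows that
\[
\E_1\Delta'\le16\Delta^2+2\sum_\alpha\Vert W\psi\wedge W\phi\Vert\le16\Delta^2+2\rho\Delta\le\Delta/2 .
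\]
This gives \eqref{drift} again. The case $\Delta=0$ is trivial.

Since $C_t\le V(\sqrt{C_t})$ and $C_t$ is a supermartingale, iterating \eqref{drift} gives
\[
\E_1C_t\le(1-f^2/8)^{\lfloor t/\ell\rfloor}\le2e^{-c\epsilon^2t}.
\]
The bound on $T_c$ is the maximal inequality for nonnegative supermartingales.

\emph{Part (iii).} Take $X_0=X$. By (ii), $\sum_t\sqrt{C_t}<\infty$ almost surely under $\Prob_1$. Put $w_t=\Vert W_t\psi^2\Vert/\Vert W_t\psi^1\Vert$.

The ratio $w_{t+1}^2/w_t^2$ is the ratio of the expectations, in $\psi^2_t$ and $\psi^1_t$, of the effect of row $t+1$. That effect lies between two positive constants, so the ratio is $1+O(\sqrt{C_t})$. Thus $w_t$ has a finite, positive limit. As $w_t^2$ is the likelihood ratio, $\Prob_1$ is absolutely continuous with respect to $\Prob_2$. The converse follows by symmetry.

Theorem \ref{th1} says that $\E_1[w_t\sqrt{C_t}]\le2e^{-\gamma t}$. The Borel--Cantelli lemma now gives $\limsup t^{-1}\log C_t\le-2\gamma$.

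The sequence $w_t\bra\psi^1_t|\psi^2_t\ket=\bra W_t\psi^1|W_t\psi^2\ket/\Vert W_t\psi^1\Vert^2$ is a martingale under $\Prob_1$, with second moment at most 1. It therefore converges. So $\bra\psi^1_t|\psi^2_t\ket$ converges to a number $\lambda$ of modulus one, and $\Vert\psi^2_t-\lambda\psi^1_t\Vert\to0$.

Finally, let $\sigma$ be a spacelike surface and let $t$ be the last row lying wholly below it. The past of a vertex in row $t+N$ contains all of row $t+1$, so $\sigma$ lies within $N$ rows of row $t$. The evolution from row $t$ to $\sigma$ has condition number at most $X^{-nN}$. Hence $\Vert\psi^2_\sigma-\lambda\psi^1_\sigma\Vert\le2X^{-nN}\Vert\psi^2_t-\lambda\psi^1_t\Vert$. \qed

\subsection*{Proof of the Proposition}

Let $\pi_z$ be the distribution $(1+s\mu z)/2$ on $s=\pm1$, for $|z|\le1$. Writing $D$ for relative entropy, we have
\begin{equation}\label{chi}
D(\pi_z\Vert\pi_{z'})\le\sum_s\frac{\pi_z(s)^2}{\pi_{z'}(s)}-1=\frac{\mu^2(z-z')^2}{1-\mu^2z'^2}\le\frac{4\mu^2}{\eta^2}.
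\end{equation}

(a) Consider one hit. Let $z_1,z_2$ be the expectations of its $Z$ in the two states, and let $x_1,x_2$ be the eigenvalues of $Z$ compressed to their plane. The summed area is multiplied by $\sum_s\sqrt{\pi_{x_1}(s)\pi_{x_2}(s)}$. This is concave in $(x_1,x_2)$, so it is least at a corner of $[-1,1]^2$, and is at least $\eta$.

The hit multiplies $C$ by $\pi_{x_1}(s)\pi_{x_2}(s)/(\pi_{z_1}(s)\pi_{z_2}(s))$. The mean logarithm of this factor under $\pi_{z_1}$ is
\[
D(\pi_{z_1}\Vert\pi_{z_2})-D(\pi_{z_1}\Vert\pi_{x_1})-D(\pi_{z_1}\Vert\pi_{x_2})\ge-8\mu^2/\eta^2 .
\]
So $\E_1\log(1/C_t)\le8n\mu^2t/\eta^2$. Apply Markov's inequality.

(b) At $\theta_0=0$ or $\pi/2$ the R-matrix permutes configurations up to phases, so the two states stay orthogonal. Since $\Vert R(\theta)-R(\theta_0)\Vert\le\vartheta$, the isometry $\psi\mapsto(W_t\psi)_\alpha$ changes by at most $Nt\vartheta$ in norm when $\theta_0$ is replaced by $\theta$. Hence $\sum_\alpha|\bra W_t\psi^1|W_t\psi^2\ket|\le nt\vartheta$.

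Let $p_1,p_2$ be the two probabilities of a history of $t$ rows, and let $F$ be the event $C_t\le3/4$. Then $\sum_F\sqrt{p_1p_2}\le2nt\vartheta$. Applying \eqref{chi} to each hit gives $\sum p_1^2/p_2\le e^{4n\mu^2t/\eta^2}$. By H\"older's inequality,
\[
\Prob_1(F)^2\le\Big(\sum_F\sqrt{p_1p_2}\Big)\Big(\sum p_1^2/p_2\Big)^{1/2}\le2nt\vartheta\,e^{2n\mu^2t/\eta^2}.
\]

(c) Let $|\pm\ket=(|0\ket\pm|1\ket)/\sqrt2$. Use each unitary to return the current plane to the span of $|+\ket^{\otimes n}$ and $|-\ket^{\otimes n}$. The compression of $Z_S$ to this plane vanishes unless $S$ is empty or contains every link. The effect of a row of hits therefore has eigenvalues $1\pm\mu^n$ there.

(d) For one row, let $g\pm h$ be as in Lemma \ref{moment}. Then $g\ge(1-\mu)^n\ge1/2$ and $h^2=\frac14\sum_{i=1}^3(\tr\tau_iG)^2$, where the $\tau_i$ are the Pauli matrices of the plane. For nonempty $S$, the Haar average of $(\tr\tau_iU^\dagger Z_SU)^2$ is $2d/(d^2-1)$. The average of $\E_0h^2$ is thus
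\[
\frac{3d}{2(d^2-1)}\big((1+\mu^2)^n-1\big)\le\frac{4n\mu^2}{d}.
\]
Use $\sqrt{g^2-h^2}\ge g-h^2/g$, and iterate over the rows. \qed

\section{DISCUSSION}

On a finite lattice the wave function can be eliminated in a quantitative sense. A stretch of field history of depth $\gamma^{-1}\log(d/\delta^2)$ fixes the probabilities of all future events to within $\delta$ on average. The formula that does this refers to no initial state, and the depth needed is of order $\epsilon^{-2}$ whatever the dynamics. For periodic dynamics one may instead start from any state in the right sector.

The dependence on $\epsilon$ and $\delta$ is sharp, but the dependence on the width of the lattice is not. For small $\epsilon$, the best constant in Theorem \ref{th1} on the whole space lies between $2^{-O(n^2)}$ and $O(n2^{-n})$, and we do not know where. The loss in our proof comes from paying a factor $\Lambda$, of order $nd^2$, for each link in $S$. The example in part (d) of the Proposition uses nonlocal unitaries, so it does not settle the matter for $R(\theta)$. The constant $c$ in Theorem \ref{th2} can be read off from the proof, but we have not tried to optimise it.

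These questions bear on the continuum limit. If the lattice spacing $a$ tends to zero with $\epsilon\propto\sqrt a$, at fixed $N$ and $\theta$, our results show that the median of $aT_c$ stays bounded above and below, as anticipated in \cite{DH}. A field theory in a box of fixed size also requires $N\to\infty$ and $\theta\to0$. That limit is not covered here, and part (b) of the Proposition is a reason for caution about it. Collapse models with infinite dimensional Hilbert spaces also lie outside the present argument, since the determinant in Lemma \ref{amp} would need a substitute.

\end{document}
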